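# A short proof of the surface duality theorem for tree-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazoit proved that a hypergraph $H$ that is 2-cell embedded in a surface of Euler genus $k$ satisfies $\operatorname{tw}(H^*)\le\max\{\operatorname{tw}(H)+1+k,\ \alpha(H^*)-1\}$, where $\alpha(H^*)$ is the largest size of a hyperedge of the dual $H^*$. We give a short, self-contained proof. It builds a tree-decomposition of $H^*$ directly from an arbitrary tree-decomposition of $H$, and never modifies the hypergraph or the surface. The only theorem it uses is Euler's formula.

## 1. Introduction

Let $\Sigma$ be a compact connected surface without boundary, orientable or not, of Euler genus $k=2-\chi(\Sigma)$. A *hypergraph $H=(V,E)$ on $\Sigma$* is given by a 2-cell embedding of its finite bipartite incidence graph, in which parallel edges are allowed. Each hyperedge is thus drawn as a star around a *centre*.

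Let $F$ be the set of faces. For $e\in E$, let $V(e)\subseteq V$ and $F(e)\subseteq F$ be the sets of vertices and faces incident with $e$. The *dual* $H^*$ has vertex set $F$ and hyperedges $F(e)$, $e\in E$. Put $\alpha(H^*)=\max_e|F(e)|$.

A *tree-decomposition* of a hypergraph is a tree $T$ with a set $X_t$ of vertices, called a *bag*, at each node $t$, such that

- every hyperedge is contained in a bag, and
- for every vertex $v$, the nodes $t$ with $v\in X_t$ form a nonempty subtree $T_v$.

Its *width* is $\max_t|X_t|-1$. The *tree-width* $\operatorname{tw}$ is the least width of a tree-decomposition.

**Theorem (Mazoit [4, 5]).** *For every hypergraph $H$ on a surface of Euler genus $k$,*
$$\operatorname{tw}(H^*)\le\max\{\operatorname{tw}(H)+1+k,\ \alpha(H^*)-1\}.$$

### Previous proofs

Robertson and Seymour [6] stated without proof that the tree-widths of a plane graph and its dual differ by at most one. Lapoire [2] proved the theorem for orientable surfaces in a long unpublished manuscript. Bouchitté, Mazoit and Todinca [1] and Mazoit [3] gave easier proofs for plane graphs.

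The general theorem was announced in [4], where the argument excludes pendant vertices and separating hyperedges. The complete proof is in [5], which also shows that the bound is tight. A footnote there reports that the definitions of the earlier extended abstract did not yield a valid proof.

The proof in [5] is the simplest complete one that I know. It has two stages.

1. It shows that $H$ has an optimal decomposition of a special form, called a *p-tree*, whose definition has exceptions for "troublesome" hyperedges. This is done by a three-case induction that contracts each side of a suitable bipartition of $E$ and merges the two resulting trees. Contraction can destroy the 2-cell property, so radial graphs of non-cellular embeddings must be developed as well.
2. It compares each bag of a p-tree with the corresponding dual bag. For this it adds edges, contracts three parts of the embedding, and removes the resulting loops by cutting and capping the surface, while keeping track of the faces and the genus. Euler's formula is then applied on the new surface.

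### What is new

The contribution is a proof without p-trees, contraction or surgery.

The main new step is Lemma 2, which replaces the first stage. We fix one tree-decomposition of $H$ and never change it. To split a region of the surface, we project a node of the tree onto the subtree spanned by the region's boundary hyperedges, and take a minimal cut supported on the bag found there. The second stage is replaced by a direct count in a subgraph of the radial graph, on the original surface (Lemma 1). A single induction then constructs the decomposition of $H^*$. Loops, bridges, pendant vertices and separating hyperedges need no preliminary reduction.

Two ideas are taken from Mazoit [3, 4, 5]: working in the radial graph, and obtaining the term $1+k$ from Euler's formula for a partition into three connected parts. Decomposing a medial graph along cuts with two connected sides goes back to Seymour and Thomas [7]. No result of these papers is used.

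## 2. The radial graph

If the incidence graph has no edge, it is a single point on the sphere and the theorem is trivial. Assume from now on that it has an edge.

Place a point $f$ in each face $f\in F$, and join it inside that face to every occurrence of a vertex of $V$ on the boundary walk. These arcs are the edges of the *radial graph* $R$, a bipartite graph with classes $V$ and $F$.

The arcs cut each face into sectors, one for each occurrence of a centre on its boundary walk. The star of a hyperedge $e$ and the sectors around its centre together form an open disc, which we call the *cell* $e$. The vertices of $R$ on its boundary are those of $V(e)\cup F(e)$. The cells are exactly the faces of $R$. So $R$ is 2-cell embedded, and in particular connected.

From now on, *edge* means edge of $R$. Each edge has a *$V$-end*, an *$F$-end*, and two *sides*, which are cells and may coincide. If $e$ is a side of an edge $vf$, then $v\in V(e)$ and $f\in F(e)$. For a set $D$ of edges, let $V(D)$ and $F(D)$ be its sets of $V$-ends and $F$-ends.

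Let $M$ be the graph on $E$ in which each edge joins its two sides. This is the dual of $R$, also called the medial graph, and it is connected because $\Sigma$ is. Call a set $A\subseteq E$ *connected* if it is nonempty and $M[A]$ is connected. Let $\delta A$ be the set of edges with exactly one side in $A$.

Walking once around a point $f\in F$ shows the following.

> $(*)$ We have $f\in F(\delta A)$ if and only if $f$ lies both on a cell in $A$ and on a cell outside $A$. In that case at least two edges of $\delta A$ end at $f$.

## 3. The proof

**Lemma 1 (counting).** *Let $E$ be partitioned into three connected sets, and let $D$ be the set of edges whose sides lie in different parts. Then $|F(D)|\le|V(D)|+1+k$.*

*Proof.* A nonempty subgraph of $R$ with $n$ vertices, $m$ edges and $p$ faces, not necessarily discs, satisfies Euler's inequality $n-m+p\ge2-k$. Indeed, add the other edges of $R$ one at a time, each with an end already present. An edge that brings a new vertex creates no new face, and any other edge creates at most one. So $n-m+p$ never increases, and its final value is $2-k$ by Euler's formula.

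Apply this to the subgraph formed by $D$ and its ends. It has at most three faces, because the cells of each part lie in a single face. Also $|D|\ge2|F(D)|$ by $(*)$. Hence
$$2-k\ \le\ |V(D)|+|F(D)|-|D|+3\ \le\ |V(D)|-|F(D)|+3.\qquad\square$$

Fix a tree-decomposition $(T,(X_t))$ of $H$, and let $w$ be its width. Call $A\subseteq E$ a *region* if

- $A$ is connected,
- $E\setminus A$ is connected or empty, and
- $V(\delta A)$ is contained in a bag.

A *gate* of $A$ is a cell of $A$ that has a neighbour in $M$ outside $A$.

**Lemma 2 (splitting).** *A region $A$ with at least two gates can be partitioned into two regions $A_1,A_2$ such that $V(\delta A_1\cup\delta A_2)$ is contained in a bag.*

*Proof.* For each gate $s$, choose a node $t_s$ whose bag contains $V(s)$. Let $S$ be the smallest subtree of $T$ containing all these nodes. Choose a node $y$ whose bag contains $V(\delta A)$, and let $x$ be the node of $S$ nearest to $y$. Each $v\in V(\delta A)$ belongs to $X_y$ and to $X_{t_s}$ for some gate $s$, and $x$ lies on the path from $y$ to $t_s$. Therefore
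$$V(\delta A)\subseteq X_x.$$

Since $x\in S$ and there are at least two gates, there are distinct gates $s_1,s_2$ such that $x$ lies on the path from $t_{s_1}$ to $t_{s_2}$. (This path may be a single node.)

Every path from $s_1$ to $s_2$ in $M$ has an edge whose $V$-end is in $X_x$. To see this, let $v_1,\dots,v_m$ be the $V$-ends of its edges, in order. Any two consecutive ones lie in a common hyperedge, so $T_{v_1}\cup\dots\cup T_{v_m}$ is connected. This union contains $t_{s_1}$ and $t_{s_2}$, and hence $x$.

Thus the edges of $M[A]$ with $V$-end in $X_x$ separate $s_1$ from $s_2$ in $M[A]$. Let $C$ be a minimal subset of them that still does so, and let $A_i$ be the component of $M[A]-C$ containing $s_i$. By minimality, every edge of $C$ joins $A_1$ to $A_2$. As $M[A]$ is connected, it follows that $A=A_1\cup A_2$. So $\delta A_1\cup\delta A_2=\delta A\cup C$, and all its $V$-ends are in $X_x$.

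Finally, $E\setminus A_1$ is connected, because it is the union of the connected sets $A_2$ and $E\setminus A$, which are adjacent at the gate $s_2$. Likewise $E\setminus A_2$ is connected. Hence $A_1$ and $A_2$ are regions. $\square$

For $A\subseteq E$, let $H^*_A$ be the hypergraph whose hyperedges are the sets $F(e)$, $e\in A$, and whose vertex set is their union.

**Proposition 3.** *For every region $A$, the hypergraph $H^*_A$ has a tree-decomposition in which some bag contains $F(\delta A)$, and every bag is a hyperedge of $H^*$ or has size at most $w+2+k$.*

*Proof.* We use induction on $|A|$. We first choose a root bag $Y$ and disjoint regions $A_1,\dots,A_r\subsetneq A$.

*Case 1: $A$ has at least two gates.* Take $A_1,A_2$ from Lemma 2, and put $Y=F(\delta A_1\cup\delta A_2)$. Lemma 1, applied to the partition $\{A_1,A_2,E\setminus A\}$, gives $|Y|\le(w+1)+1+k$.

*Case 2: $A$ has at most one gate.* Let $e$ be the gate, or any cell of $A$ if there is none. Put $Y=F(e)$, and let $A_1,\dots,A_r$ be the components of $M[A\setminus\{e\}]$. If $A=\{e\}$ then $r=0$, which starts the induction.

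Here every edge of $\delta A$, and of each $\delta A_i$, has $e$ as a side. So $V(\delta A_i)\subseteq V(e)$ is contained in a bag. Moreover, a path in $M$ from a cell outside $A_i$ to $e$ cannot enter $A_i$, so $E\setminus A_i$ is connected. Thus each $A_i$ is a region.

In both cases, $Y$ is a set of vertices of $H_A^*$ with the following properties:

- (a) $Y$ contains $F(\delta A)$ and every $F(\delta A_i)$;
- (b) for each $i$, every element of $Y$ lies on a cell outside $A_i$.

For (b), use the cell $e$ in Case 2. In Case 1, each edge of $\delta A_1\cup\delta A_2$ has its sides in two different parts, so one of them is outside $A_i$.

By induction, take a decomposition of each $H^*_{A_i}$ as in the statement, with a node $z_i$ whose bag contains $F(\delta A_i)$. Join all the $z_i$ to a new node $z$ with bag $Y$. Every hyperedge of $H^*_A$ is then contained in a bag.

Suppose that a vertex $f$ occurs in the $i$-th decomposition and also outside it, that is, in $Y$ or in another of the decompositions. Then $f$ lies on a cell in $A_i$. By (b) or by the disjointness of the regions, it also lies on a cell outside $A_i$. So $f\in F(\delta A_i)$ by $(*)$, and by (a) it belongs to the bags of both $z_i$ and $z$. Hence the nodes whose bags contain any given vertex form a subtree, and we have the required tree-decomposition. $\square$

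**Proof of the Theorem.** Choose $(T,(X_t))$ with $w=\operatorname{tw}(H)$. The set $E$ is a region, since $M$ is connected and $\delta E=\varnothing$. Proposition 3 gives a tree-decomposition of $H^*_E=H^*$ whose bags have size at most $\max\{\operatorname{tw}(H)+2+k,\ \alpha(H^*)\}$. $\square$

For a graph $G$ on $\Sigma$ we have $\alpha(G^*)\le2$ and $G^{**}=G$, so the theorem gives $|\operatorname{tw}(G)-\operatorname{tw}(G^*)|\le k+1$. The case $k=0$ is the statement of Robertson and Seymour.
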